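\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\diff}{\mathrm d}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title{Norm expansion along the diagonal by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm, Shimorin and Sola expanded the norm and the reproducing kernel of a family of weighted Bergman spaces on the bidisk along the diagonal $z_1=z_2$. We give a short proof of both expansions for the full range of parameters. In the coordinates $x=z_2$, $y=z_1-z_2$, the adjoint of $\partial_x$ sends each monomial to a combination of two monomials. Counting degrees in $x$ then gives an orthogonal basis together with its norms, and the norm expansion is Parseval's formula for this basis. The same argument covers weighted Hardy and Bargmann--Fock spaces.
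\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{The general setup.}
Let $\Omega\subset\C^2$ be a domain with $\zeta\Omega\subset\Omega$ for $|\zeta|\le1$, and let $x,y$ be linear coordinates on $\C^2$. We shall expand along the line $y=0$. Let $\mu$ be a measure on $\Omega$ that is invariant under the rotations $z\mapsto e^{it}z$ and has a density which is continuous and positive off this line. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, and assume that polynomials have finite norm. By rotation invariance, homogeneous polynomials of different degrees are orthogonal.

A holomorphic function $f$ on $\Omega$ is the sum of its homogeneous Taylor polynomials $f_n$. Parseval's formula on the circle says that the mean of $|f(e^{it}z)|^2$ over $t$ is $\sum_n|f_n(z)|^2$. Integration over $z$ gives
\begin{equation}\label{hom}
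\|f\|^2=\sum_{n=0}^\infty\|f_n\|^2,
\end{equation}
where both sides may be infinite.

Our one substantial hypothesis is that, for all polynomials $f$ and $g$,
\begin{equation}\label{adj}
\langle\partial_xf,g\rangle=\langle f,Eg\rangle,
\qquad\text{where}\quad
E[x^jy^k]=u_{j,k}\,x^{j+1}y^k+v_k\,x^jy^{k+1},
\end{equation}
with positive numbers $u_{j,k}$ and real numbers $v_k$.

\head{The norm expansion}
For $N,m\ge0$, put $e_{N,m}=E^m[y^N]$. This polynomial is homogeneous of degree $N+m$, and
\begin{equation}\label{lead}
e_{N,m}=U_{N,m}\,x^my^N+(\text{terms of lower degree in }x),
\qquad U_{N,m}=\prod_{j=0}^{m-1}u_{j,N}.
\end{equation}
By \eqref{adj}, $\langle e_{M,j},e_{N,m}\rangle=\langle\partial_x^me_{M,j},y^N\rangle$. By \eqref{lead}, $\partial_x^me_{M,j}$ is $0$ if $j<m$, and is $m!\,U_{M,m}\,y^M$ if $j=m$. Hence the $e_{N,m}$ are pairwise orthogonal, and
\begin{equation}\label{norms}
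\|e_{N,m}\|^2=m!\,U_{N,m}\,\|y^N\|^2.
\end{equation}
There are $n+1$ of them in degree $n$, so they form a basis of the homogeneous polynomials of that degree.

Next we find the Fourier coefficients. Since $\partial_xy^N=0$, the polynomial $y^N$ is orthogonal to the range of $E$. Thus, for $0\le k<N$,
\[
u_{N-k-1,k}\,\langle x^{N-k}y^k,y^N\rangle+v_k\,\langle x^{N-k-1}y^{k+1},y^N\rangle=0.
\]
Descending from $k=N$, we get $\langle x^{N-k}y^k,y^N\rangle=k!\,(N-k)!\,a_{k,N}\|y^N\|^2$, where
\begin{equation}\label{coef}
a_{k,N}=\frac{(-1)^{N-k}}{k!\,(N-k)!}\prod_{i=k}^{N-1}\frac{v_i}{u_{N-i-1,i}}.
\end{equation}
For a holomorphic function $f$, written in the coordinates $(x,y)$, define
\[
T_Nf(x)=\sum_{k=0}^Na_{k,N}\,(\partial_x^{N-k}\partial_y^kf)(x,0).
\]
What we have found is that $\langle f,y^N\rangle=\|y^N\|^2\,T_Nf(0)$ for every monomial $f$ of degree $N$. Both sides vanish for the other monomials, so this holds for all polynomials. Applying it to $\partial_x^mf$, we obtain
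\begin{equation}\label{fourier}
\langle f,e_{N,m}\rangle=\langle\partial_x^mf,y^N\rangle=\|y^N\|^2\,(T_Nf)^{(m)}(0)
\end{equation}
for every polynomial $f$.

Now let $f$ be holomorphic in $\Omega$. The number $(T_Nf)^{(m)}(0)$ depends only on $f_{N+m}$. We expand each $f_n$ in our basis, and \eqref{hom}, \eqref{norms} and \eqref{fourier} give
\begin{equation}\label{exp}
\|f\|^2=\sum_{N=0}^\infty\|y^N\|^2\sum_{m=0}^\infty\frac{|(T_Nf)^{(m)}(0)|^2}{m!\,U_{N,m}}.
\end{equation}
In each application, the inner sum is a familiar norm in one variable.

\head{Expansion of the reproducing kernel}
Let $A^2(\mu)$ be the space of holomorphic functions of finite norm. Cauchy's formula, averaged over small tori that miss the line $y=0$, shows that point evaluations are locally uniformly bounded on $A^2(\mu)$. It is therefore a Hilbert space with a reproducing kernel $P$. Polynomials are dense in it, by \eqref{hom} applied to $f-f_0-\dots-f_n$. So the $e_{N,m}$ form an orthogonal basis, and
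\begin{equation}\label{ker}
P(z,w)=\sum_{N=0}^\infty\frac1{\|y^N\|^2}\sum_{m=0}^\infty
\frac{e_{N,m}(z)\,\overline{e_{N,m}(w)}}{m!\,U_{N,m}},
\end{equation}
with absolute convergence.

By \eqref{lead}, the $e_{M,m}$ with $M\ge N$ span the polynomials divisible by $y^N$. Their closed span is thus the subspace $\mathcal N_N$ of all functions in $A^2(\mu)$ divisible by $y^N$. The $N$-th terms of \eqref{exp} and \eqref{ker} therefore belong to $\mathcal N_N\ominus\mathcal N_{N+1}$, as in \cite{HSS}. We shall not need this fact.

\head{Applications and earlier work}
In Section~\ref{bidisk} we verify \eqref{adj} for the bidisk and read off the main results of Hedenmalm, Shimorin and Sola \cite[Theorems 2.8 and 2.9]{HSS}. Section~\ref{fock} does the same for their Bargmann--Fock spaces. No result of \cite{HSS} is assumed.

The bidisk expansion goes back, in a special case, to Hedenmalm and Shimorin \cite{HS}, and it appears again in the recent paper \cite{DH}. The proof in \cite{HSS} first computes the kernel with one point on the diagonal, then the restriction norms, and then an integral formula for the kernel of $\mathcal N_N\ominus\mathcal N_{N+1}$. Differentiating that formula produces a triangular system for the $T_Nf$. The system is inverted by exhibiting the $a_{k,N}$ and checking a summation identity. Here all these steps are replaced by the degree count behind \eqref{norms} and the recursion behind \eqref{coef}.

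For product weights ($\theta=\vartheta=0$ below), the expansion is the Plancherel formula for a tensor product of holomorphic discrete series representations \cite{Rep}. Up to constants, the $T_N$ are then the transvectants, or Rankin--Cohen brackets; see \cite{JP,Ros,FR}. Kobayashi and Pevzner \cite[Theorem 2.7]{KP} prove this case with the Laplace transform and Jacobi polynomials, and \cite{KP2} gives a short proof of the covariance of the brackets.

Two of our ingredients are classical in that theory. One is to apply powers of a raising operator to $(z_1-z_2)^N$ (see, e.g., \cite{Ros}). The other is to obtain the coefficients of the brackets from a two-term recursion (see, e.g., \cite{Pev}). The two changes of variables in Section~\ref{bidisk} come from \cite{HSS}. What we add is the use of coordinates in which orthogonality and norms can be read from the degree in $x$, and the use of the recursion on the inner products themselves. As a result, we need no commutation relations, no irreducibility, and no covariance property of $T_N$.

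\head{Notation}
Empty products equal $1$, and $(c)_n=c(c+1)\cdots(c+n-1)$. We let $\diff A$ be planar area measure divided by $\pi$. For $\gamma>-1$, we put $\diff A_\gamma(\zeta)=(\gamma+1)(1-|\zeta|^2)^\gamma\diff A(\zeta)$ on the unit disk $\D$. Polar coordinates give
\begin{equation}\label{disk}
\|g\|_\gamma^2:=\int_\D|g|^2\,\diff A_\gamma=\sum_{m=0}^\infty\frac{|g^{(m)}(0)|^2}{m!\,(\gamma+2)_m}
\end{equation}
for $g$ holomorphic in $\D$. The restriction to the diagonal is written $(\oslash f)(\zeta)=f(\zeta,\zeta)$, and $\partial$ is the derivative in one variable.

\head{An easy example}
Take the unit ball, with $x=z_1$, $y=z_2$ and
\[
\diff\mu=|y|^{2\theta}(1-|x|^2-|y|^2)^\alpha(1-|x|^2)^\beta\,\diff A(x)\,\diff A(y).
\]
Here $\alpha,\beta,\theta>-1$, and $\tau=\alpha+\beta+\theta>-2$ so that $\mu$ is finite. The monomials are orthogonal, and the substitution $y=(1-|x|^2)^{1/2}\zeta$ gives
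\[
\|x^jy^k\|^2=\frac{C_k\,j!}{(\tau+k+3)_j},\qquad
C_k=\frac{\Gamma(\alpha+1)\Gamma(\theta+k+1)}{(\tau+k+2)\Gamma(\alpha+\theta+k+2)}.
\]
So \eqref{adj} holds with $u_{j,k}=\tau+k+3+j$ and $v_k=0$, and we recover the expansions of \cite[Section 3]{HSS}, which were already elementary:
\[
\|f\|^2=\sum_{N=0}^\infty\frac{C_N}{(N!)^2}\big\|\partial_y^Nf(\cdot,0)\big\|^2_{\tau+N+1},
\qquad
P(z,w)=\sum_{N=0}^\infty\frac{(z_2\bar w_2)^N}{C_N(1-z_1\bar w_1)^{\tau+N+3}}.
\]

\section{Weighted Bergman spaces in the bidisk}\label{bidisk}

\noindent\textbf{Preliminaries.}
Let $\alpha,\beta,\theta>-1$ and let $\vartheta$ be real. Put
\[
p=\alpha+\theta+\vartheta+2,\qquad q=\beta+\theta+\vartheta+2,\qquad s=p+q,
\]
and assume that $s>1$. These are the conditions of \cite{HSS}, except that their requirement $\vartheta>-1$ is not needed. On $\Omega=\D^2$ we take
\[
\diff\mu=|1-\bar z_2z_1|^{2\vartheta}|z_1-z_2|^{2\theta}\,\diff A_\alpha(z_1)\,\diff A_\beta(z_2),
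\qquad x=z_2,\quad y=z_1-z_2.
\]
Then $\partial_x=\partial_{z_1}+\partial_{z_2}$ and $\partial_y=\partial_{z_1}$, so that
\begin{equation}\label{T}
T_Nf=\sum_{k=0}^Na_{k,N}\,\partial^{N-k}\oslash[\partial_{z_1}^kf].
\end{equation}
We write $1/\sigma(\alpha,\beta,\theta,\vartheta)$ for the total mass of $\mu$. With this notation,
\[
\|y^N\|^2=1/\sigma(\alpha,\beta,\theta+N,\vartheta).
\]

\begin{lem}\label{mass}
The measure $\mu$ is finite, and
\[
\frac1{\sigma(\alpha,\beta,\theta,\vartheta)}
=\frac{(\beta+1)\Gamma(\alpha+2)\Gamma(\theta+1)}{(s-1)\Gamma(\alpha+\theta+2)}\;
{}_3F_2\bigg(\begin{matrix}\theta+1,\ p,\ p\\ \alpha+\theta+2,\ s\end{matrix}\,\bigg|\,1\bigg).
\]
\end{lem}

\begin{proof}
For fixed $z_2$, substitute $z_1=(z_2-\zeta)/(1-\bar z_2\zeta)$. With $h=1-\bar z_2z_1$, we have
\[
h=\frac{1-|z_2|^2}{1-\bar z_2\zeta},\qquad z_2-z_1=\zeta h,\qquad
\diff A_\alpha(z_1)=\frac{(1-|z_2|^2)^{\alpha+2}}{|1-\bar z_2\zeta|^{2\alpha+4}}\,\diff A_\alpha(\zeta).
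\]
By \eqref{disk} and Euler's beta integral,
\begin{align*}
\mu(\D^2)&=\frac{\beta+1}{s-1}\int_\D|\zeta|^{2\theta}
\int_\D\frac{\diff A_{s-2}(z_2)}{|1-\bar\zeta z_2|^{2p}}\,\diff A_\alpha(\zeta)\\
&=\frac{\beta+1}{s-1}\sum_{n=0}^\infty\frac{(p)_n^2}{n!\,(s)_n}\,
\frac{\Gamma(\alpha+2)\Gamma(\theta+n+1)}{\Gamma(\alpha+\theta+n+2)}.
\end{align*}
This is the stated hypergeometric series. Its terms are $O(n^{-\beta-2})$, so it converges.
\end{proof}

\head{The adjoint of $\partial_x$}
We obtain \eqref{adj} by differentiating a M\"obius change of variables.

\begin{lem}\label{adjoint}
Hypothesis \eqref{adj} holds with
\[
E=z_1^2\partial_{z_1}+z_2^2\partial_{z_2}+pz_1+qz_2,\qquad u_{j,k}=s+j+2k,\qquad v_k=p+k.
\]
\end{lem}

\begin{proof}
The vector field $z_1^2\partial_{z_1}+z_2^2\partial_{z_2}$ sends $x$ to $x^2$ and $y$ to $(2x+y)y$, while $pz_1+qz_2=sx+py$. This gives $u_{j,k}$ and $v_k$.

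For $-1<t<1$, let $\phi(\zeta)=(\zeta+t)/(1+t\zeta)$. Replacing $\zeta,\eta$ by $\phi(\zeta),\phi(\eta)$ multiplies both $|\zeta-\eta|^2$ and $|1-\bar\eta\zeta|^2$ by $|\phi'(\zeta)\phi'(\eta)|$. Hence replacing $z_1,z_2$ by $\phi(z_1),\phi(z_2)$ multiplies $\diff\mu$ by $|\phi'(z_1)|^p|\phi'(z_2)|^q$, and the operator
\[
V_tf=\phi'(z_1)^{p/2}\,\phi'(z_2)^{q/2}\,f(\phi(z_1),\phi(z_2))
\]
preserves inner products. As $t\to0$, we have $\phi(\zeta)=\zeta+t(1-\zeta^2)+O(t^2)$ and $\phi'(\zeta)=1-2t\zeta+O(t^2)$. So for a polynomial $f$,
\[
V_tf=f+t(\partial_x-E)f+O(t^2)
\]
uniformly on the closed bidisk. Since $\mu$ is finite, it follows that
\[
\langle(\partial_x-E)f,g\rangle+\langle f,(\partial_x-E)g\rangle=0
\]
for all polynomials $f,g$. Let $f$ and $g$ be homogeneous. If $\deg f=\deg g+1$, then $\langle Ef,g\rangle=\langle f,\partial_xg\rangle=0$, which leaves $\langle\partial_xf,g\rangle=\langle f,Eg\rangle$. For any other pair of degrees, both sides of this last identity vanish.
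\end{proof}

\head{The diagonal norm expansion}
It remains to insert these values in \eqref{exp}.

\begin{thm}\label{main}
For every holomorphic function $f$ on $\D^2$,
\[
\|f\|^2=\sum_{N=0}^\infty\frac1{\sigma(\alpha,\beta,\theta+N,\vartheta)}
\bigg\|\sum_{k=0}^Na_{k,N}\,\partial^{N-k}\oslash[\partial_{z_1}^kf]\bigg\|^2_{\alpha+\beta+2\theta+2\vartheta+2N+2},
\]
where $\sigma$ is given by Lemma~\ref{mass} and
\[
a_{k,N}=\frac{(-1)^{N-k}}{k!\,(N-k)!}\,
\frac{(\alpha+\theta+\vartheta+k+2)_{N-k}}{(\alpha+\beta+2\theta+2\vartheta+N+k+3)_{N-k}}.
\]
In particular, $f\in A^2(\mu)$ if and only if the right-hand side is finite.
\end{thm}

\begin{proof}
By Lemma~\ref{adjoint}, the product in \eqref{coef} is $(p+k)_{N-k}/(s+N+k-1)_{N-k}$, and $U_{N,m}=(s+2N)_m$. By \eqref{disk}, the inner sum in \eqref{exp} is therefore $\|T_Nf\|^2_{s+2N-2}$, with $T_Nf$ as in \eqref{T}.
\end{proof}

\head{The reproducing kernel}
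The inner sum in \eqref{ker} is evaluated by a generating function.

\begin{thm}\label{kernel}
The space $A^2(\mu)$ has the reproducing kernel
\begin{multline*}
P(z,w)=\sum_{N=0}^\infty\sigma(\alpha,\beta,\theta+N,\vartheta)\,(z_1-z_2)^N(\bar w_1-\bar w_2)^N\\
\times\int_\D\frac{\diff A_{s+2N-2}(\xi)}
{[(1-\bar\xi z_1)(1-\xi\bar w_1)]^{p+N}\,[(1-\bar\xi z_2)(1-\xi\bar w_2)]^{q+N}}.
\end{multline*}
\end{thm}

\begin{proof}
Fix $N$, and let $G(z,\xi)=(z_1-z_2)^N(1-\xi z_1)^{-p-N}(1-\xi z_2)^{-q-N}$. Logarithmic differentiation gives
\[
EG=\Big(\frac{(p+N)z_1}{1-\xi z_1}+\frac{(q+N)z_2}{1-\xi z_2}\Big)G=\partial_\xi G.
\]
Hence $\partial_\xi^mG(z,0)=E^m[y^N]=e_{N,m}(z)$. By the polarized form of \eqref{disk}, the inner sum in \eqref{ker} equals $\int_\D G(z,\xi)\overline{G(w,\xi)}\,\diff A_{s+2N-2}(\xi)$. Now replace $\xi$ by $\bar\xi$.
\end{proof}

\head{The weighted Hardy space}
Let $\theta>-\frac12$, and let $\nu$ be $|z_1-z_2|^{2\theta}$ times normalized Lebesgue measure on the torus $\T^2$.

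\begin{cor}
For every holomorphic function $f$ on $\D^2$,
\[
\sup_{0<r<1}\int_{\T^2}|f(rz)|^2\,\diff\nu(z)
=\sum_{N=0}^\infty\frac{\Gamma(2\theta+2N+1)}{\Gamma(\theta+N+1)^2}\,\|T_Nf\|^2_{2\theta+2N},
\]
where $T_N$ is given by \eqref{T} with $\alpha=\beta=-1$ and $\vartheta=0$ in the formula for $a_{k,N}$.
\end{cor}

\begin{proof}
As in \eqref{hom}, the left-hand side is $\sum_n\|f_n\|^2_{L^2(\nu)}$. The rest of the derivation of \eqref{exp} used only the inner product on polynomials. The map $\phi$ multiplies arc length by $|\phi'|$, so the proof of Lemma~\ref{adjoint} applies to $\nu$ with $p=q=\theta+1$. Finally, $\int|y|^{2N}\diff\nu$ is a beta integral, equal to $\Gamma(2\theta+2N+1)/\Gamma(\theta+N+1)^2$.
\end{proof}

\section{Weighted Bargmann--Fock spaces}\label{fock}

\noindent\textbf{Preliminaries.}
Let $\alpha,\beta>0$ and $\theta>-1$. We keep the coordinates $x=z_2$, $y=z_1-z_2$, and on $\Omega=\C^2$ we take
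\[
\diff\mu=|z_1-z_2|^{2\theta}e^{-\alpha|z_1|^2-\beta|z_2|^2}\,\diff A(z_1)\,\diff A(z_2).
\]
Put $\gamma=\alpha+\beta$, $\kappa=\alpha\beta/\gamma$ and $\ell(z)=\alpha z_1+\beta z_2=\gamma x+\alpha y$. For an entire function $g$ of one variable, let
\[
\|g\|_F^2=\int_\C|g(\zeta)|^2e^{-\gamma|\zeta|^2}\diff A(\zeta)
=\sum_{m=0}^\infty\frac{|g^{(m)}(0)|^2}{m!\,\gamma^{m+1}}.
\]

\head{The two expansions}
The next statement is \cite[Theorem 4.9 and Corollary 4.5]{HSS}.

\begin{thm}
For every entire function $f$ on $\C^2$,
\[
\|f\|^2=\sum_{N=0}^\infty\frac{\Gamma(\theta+N+1)}{\kappa^{\theta+N+1}(N!)^2}
\bigg\|\sum_{k=0}^N\binom Nk\Big(-\frac\alpha\gamma\Big)^{N-k}\partial^{N-k}\oslash[\partial_{z_1}^kf]\bigg\|_F^2.
\]
The reproducing kernel of $A^2(\mu)$ is
\[
P(z,w)=\gamma\kappa^{\theta+1}\,e^{\ell(z)\overline{\ell(w)}/\gamma}
\sum_{N=0}^\infty\frac{[\kappa(z_1-z_2)(\bar w_1-\bar w_2)]^N}{\Gamma(\theta+N+1)}.
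\]
\end{thm}

\begin{proof}
Integration by parts in $x$, with $y$ fixed, gives $\langle\partial_xf,g\rangle=\langle f,\ell g\rangle$ for polynomials. So \eqref{adj} holds with $u_{j,k}=\gamma$ and $v_k=\alpha$. Thus $e_{N,m}=\ell^my^N$ and $U_{N,m}=\gamma^m$. Since $\alpha|z_1|^2+\beta|z_2|^2=\gamma|x+\alpha y/\gamma|^2+\kappa|y|^2$, we also have
\[
\|y^N\|^2=\frac{\Gamma(\theta+N+1)}{\gamma\,\kappa^{\theta+N+1}}.
\]
With these values, the two formulas are \eqref{exp} and \eqref{ker}.
\end{proof}

\end{document}
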